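# Stability of stratified Couette flow from a pointwise Fourier bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Zhai and Zhao: for Richardson number $\gamma^2>\frac14$, Couette flow for the two-dimensional Navier–Stokes–Boussinesq system is stable under Sobolev perturbations of size $\nu^{1/2}$. The proof is a contraction argument in a single norm. Its nonlinear estimate is one application of the Cauchy–Schwarz inequality in time, at fixed frequencies.

## 1. Introduction

On $\mathbb T\times\mathbb R$, write the velocity as $(y,0)+u$ and the temperature as $1-\gamma^2y+\gamma^2\vartheta$, with $\gamma>0$. The Boussinesq system becomes

$$
\begin{aligned}
(\partial_t+y\partial_x-\nu\Delta)u+(u_2,\gamma^2\vartheta)+\nabla P&=-u\cdot\nabla u,\qquad \operatorname{div}u=0,\\
(\partial_t+y\partial_x-\nu\Delta)\vartheta-u_2&=-u\cdot\nabla\vartheta .
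\end{aligned}\tag{1}
$$

Let $\omega=\partial_xu_2-\partial_yu_1$. We write $P_0f$ for the average of $f$ in $x$, and set $f_{\neq}=f-P_0f$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

**Theorem.** *Let $\gamma>\frac12$ and $s\ge1$. There are $\epsilon_0,C>0$, depending only on $\gamma$ and $s$, with the following property. If $\nu>0$, $\operatorname{div}u_{in}=0$ and*
$$
\delta:=\|u_{in}\|_{H^{s+1}}+\|\vartheta_{in}\|_{H^{s+1}}\le\epsilon_0\nu^{1/2},
$$
*then (1) has a unique solution in $C([0,\infty);H^{s+1})$ with these data. For all $t\ge0$,*

$$
\|(u_1)_{\neq}\|_{L^2}+\langle t\rangle\|(u_2)_{\neq}\|_{L^2}+\langle t\rangle^{-1}\|\omega_{\neq}\|_{L^2}+\|\vartheta_{\neq}\|_{L^2}\le C\delta\,\langle t\rangle^{-1/2}e^{-\nu^{1/3}t},\tag{2}
$$

$$
\|P_0u_1\|_{H^s}+\|P_0\omega\|_{H^s}+\|P_0\vartheta\|_{H^s}\le C\delta,\tag{3}
$$

$$
\begin{aligned}
\big\|\big(|\partial_x|^{1/2}(-\Delta)^{-1/4}\omega_{\neq}\big)(t,x+ty,y)\big\|_{H^s}&\le C\delta\, e^{-\nu^{1/3}t},\\
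\big\|\big(|\partial_x|^{1/2}(-\Delta)^{1/4}\vartheta_{\neq}\big)(t,x+ty,y)\big\|_{H^s}&\le C\delta\, e^{-\nu^{1/3}t}.
\end{aligned}\tag{4}
$$

This contains Theorem 1.1 of Zhai and Zhao [ZZ] in full. They assume $s\ge6$, $\nu$ small, and $\|u_{in}\|_{H^{s+1}}+\|\vartheta_{in}\|_{H^{s+2}}\le\epsilon\nu^{1/2}$ with $\epsilon\le\epsilon_0$. They obtain (2)–(4) with $\epsilon\nu^{1/2}$ in place of $\delta$, with the rate $e^{-c\nu^{1/3}t}$, and with the weaker bound $C\epsilon\nu^{1/4}$ for $\|P_0\omega\|_{H^s}$.

### Previous results

The proof in [ZZ] is a bootstrap on four coupled energies. It uses symmetrized unknowns, four auxiliary Fourier multipliers, commutator estimates, and a splitting of the mean temperature.

Ren and Wei [RW1] obtained the exponent $\frac12$ from one coupled energy for velocity and temperature, weighted by half a derivative. To my knowledge this is the simplest earlier approach. My description of it relies on the account in [RW2].

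The best known exponent is $\frac13$. It is due to Knobel [K], for data in $H^N$ with $N\ge13$, and to Ren and Wei [RW2], for $N>2$. The latter paper also allows a viscosity $\nu_1$ and a diffusivity $\nu_2$ with $\nu_1+\nu_2<4\gamma\sqrt{\nu_1\nu_2}$. Both proofs use multipliers designed to control echoes, together with commutator estimates.

### What is new

The main contribution is the proof. The arguments above are all nonlinear energy methods, in which the nonlinearity is absorbed by dissipation and damping terms. Here we attach to the solution $Z$ one time-independent function $Z^*$ of the frequency, and show that the Duhamel term $B$ obeys the pointwise bound
$$
B(Y,Z)^*\le C\nu^{-1/2}\;Y^**Z^* .
$$
The theorem then follows because Sobolev spaces are algebras.

The stability proof needs no nonlinear energy inequality, space-time dissipation norm, commutator or frequency decomposition. It treats zero and nonzero modes together. It also constructs the solution, so it needs neither a local existence theory nor a bootstrap.

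The method does not reach the exponent $\frac13$. It does extend, with one more paragraph, to any fixed ratio $\nu_1/\nu_2$ (Section 3).

### Borrowed ideas

The quadratic form in Lemma 1 is that of Bianchini, Coti Zelati and Dolce [BCD]. Its use at the level of the velocity, with half a derivative on all modes, follows [RW1, RW2]. Pairing inviscid damping with viscosity to obtain $\nu^{1/2}$ is familiar from the unstratified problem [BVW, MZ]. Pointwise Fourier majorants for the Navier–Stokes equations go back to Le Jan and Sznitman [LS], and exponential weights with subadditive exponent to Foias and Temam [FT]. No result of these papers is assumed below.

## 2. Proof of the theorem

Throughout, $C$ depends only on $\gamma$ and $s$.

### 2.1. The equations in Fourier variables

For $\xi=(k,\eta)\in\mathbb Z\times\mathbb R$, put
$$
\tilde f(t,\xi)=\frac1{4\pi^2}\int f(t,x+ty,y)\,e^{-i(kx+\eta y)}\,dx\,dy,\qquad \xi_t=(k,\eta-kt).
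$$
This transform turns $\partial_t+y\partial_x$ into $\partial_t$, turns $\nabla$ into $i\xi_t$, and turns products into convolutions. Integrals in $\xi$ include the sum over $k$, and we discard the null set $\{\xi=0\}$. Define
$$
p=|\xi_t|,\qquad \kappa=\frac kp,\qquad \sigma=\frac{kt-\eta}{p},\qquad n=(\sigma,\kappa).
$$
Then $\xi_t=p(\kappa,-\sigma)$, and $n$ is a unit vector orthogonal to $\xi_t$. With a dot denoting $\partial_t$,
$$
\dot p=\kappa\sigma p,\qquad \dot\sigma=\kappa^3,\qquad \int_{\mathbb R}\kappa^2\,dt\le\pi .\tag{5}
$$
The last bound holds because $|\kappa|=\langle t-\eta/k\rangle^{-1}$ if $k\ne0$, and $\kappa=0$ if $k=0$.

Incompressibility says that $\tilde u=a\,n$ for a scalar $a$. Put $b=\gamma\tilde\vartheta$ and $Z=(a,b)\in\mathbb C^2$, so that
$$
\tilde u_1=\sigma a,\qquad \tilde u_2=\kappa a,\qquad \tilde\omega=ipa,\qquad \tilde\vartheta=b/\gamma.\tag{6}
$$
The component of the momentum equation along $\xi_t$ only determines the pressure. Take the component along $n$, and use $n\cdot\dot n=0$ and $u\cdot\nabla f=\operatorname{div}(uf)$. We find that (1) is equivalent to
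$$
\dot Z=-\nu p^2Z+\kappa\begin{pmatrix}-\sigma&-\gamma\\ \gamma&0\end{pmatrix}Z+N(Z,Z).\tag{7}
$$
Here, with $\xi''=\xi-\xi'$ and all functions evaluated at time $t$,
$$
N(Y,Z)(\xi)=-i\int \big(n(\xi')\cdot\xi_t\big)\,Y_1(\xi')\begin{pmatrix}\big(n(\xi)\cdot n(\xi'')\big)Z_1(\xi'')\\ Z_2(\xi'')\end{pmatrix}d\xi'.
$$
Since $n(\xi')\cdot\xi_t=p(\xi)\big(\sigma(\xi')\kappa(\xi)-\kappa(\xi')\sigma(\xi)\big)$, we have
$$
|N(Y,Z)(\xi)|\le p(\xi)\int\big(|\kappa(\xi)|+|\kappa(\xi')|\big)\,|Y(\xi')|\,|Z(\xi-\xi')|\,d\xi'.\tag{8}
$$

### 2.2. The weight and the linear estimate

We use the weight
$$
w(t,\xi)=(1+p)^{1/2}\,e^{\nu^{1/3}|k|^{2/3}t}.
$$
Both $p=|\xi_t|$ and $|k|^{2/3}$ are subadditive in $\xi$. Hence, for $t\ge0$,
$$
w(t,\xi)\le w(t,\xi')\,w(t,\xi-\xi').\tag{9}
$$

For fixed $\xi$ and $0\le\tau\le t$, let $S(t,\tau)$ be the $2\times2$ solution matrix of the linear part of (7). Set
$$
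G(t,\tau)=\exp\Big(-\frac\nu2\int_\tau^tp(t')^2\,dt'\Big).
$$

**Lemma 1.** *For every $\xi\neq0$ and $0\le\tau\le t$,*
$$
w(t)\,|S(t,\tau)|\le C\,G(t,\tau)\,w(\tau).
$$

*Proof.* First omit the term $-\nu p^2Z$. Let $Z=(a,b)$ solve the remaining linear equation, and put $R=\operatorname{Re}(a\bar b)$. By (5) and (7),
$$
\frac{d}{dt}\big(p|Z|^2\big)=\sigma\kappa p\,\big(|b|^2-|a|^2\big),\qquad
\frac d{dt}(pR)=\gamma\kappa p\,\big(|a|^2-|b|^2\big).\tag{10}
$$
So $Q=p|Z|^2+\gamma^{-1}\sigma pR$ satisfies $\dot Q=\gamma^{-1}\kappa^3pR$. Since $|R|\le\frac12|Z|^2$ and $\gamma>\frac12$,
$$
\Big(1-\frac1{2\gamma}\Big)p|Z|^2\le Q\le2p|Z|^2,\qquad |\dot Q|\le\frac{\kappa^2}{2\gamma-1}\,Q .
$$
By (5), $Q(t)\le e^{\pi/(2\gamma-1)}Q(\tau)$. Restoring the viscous term multiplies the solution by the scalar $G^2$. Therefore
$$
p(t)^{1/2}\,|S(t,\tau)|\le C\,G(t,\tau)^2\,p(\tau)^{1/2}.\tag{11}
$$

If $k=0$, then $p$ and $w$ are constant in time, and (11) gives the lemma.

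If $k\neq0$, then $p\le1+p\le2p$. Put $T=\nu^{1/3}|k|^{2/3}(t-\tau)$. By (11),
$$
w(t)|S(t,\tau)|\le Ce^{T}G^2\,w(\tau).
$$
Moreover,
$$
\nu\int_\tau^tp^2\,dt'\ge\nu\int_\tau^t(\eta-kt')^2\,dt'\ge\frac{\nu k^2(t-\tau)^3}{12}=\frac{T^3}{12}.
$$
Thus $e^TG\le e^{T-T^3/24}\le C$, and the lemma follows. ∎

### 2.3. The nonlinear estimate

Define
$$
Z^*(\xi)=\sup_{t\ge0}\,w(t,\xi)\,|Z(t,\xi)|,\qquad 
B(Y,Z)(t)=\int_0^tS(t,\tau)\,N(Y,Z)(\tau)\,d\tau .
$$

**Lemma 2.** *Pointwise in $\xi$,*
$$
B(Y,Z)^*\le C\nu^{-1/2}\;Y^**Z^*.
$$

*Proof.* By Lemma 1, (8) and (9),
$$
w(t,\xi)\,|B(Y,Z)(t,\xi)|\le C\int K(t,\xi,\xi')\,Y^*(\xi')\,Z^*(\xi-\xi')\,d\xi',
$$
where, with $G$ and $p$ taken at the frequency $\xi$,
$$
K(t,\xi,\xi')=\int_0^tG(t,\tau)\,p(\tau)\,\big(|\kappa(\tau,\xi)|+|\kappa(\tau,\xi')|\big)\,d\tau .
$$
Since $\partial_\tau(G^2)=\nu p^2G^2$, we have $\int_0^tG^2p^2\,d\tau\le1/\nu$. The Cauchy–Schwarz inequality and (5) give $K\le2\sqrt{\pi/\nu}$. ∎

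### 2.4. The fixed point

Let $r=s+\frac12\ge\frac32$. Let $X$ be the Banach space of measurable functions $Z(t,\xi)$ that are continuous in $t\ge0$ for almost every $\xi$ and satisfy
$$
\|Z\|_X:=\|\langle\xi\rangle^rZ^*\|_{L^2}<\infty .
$$
Since $r>1$, we have the usual algebra inequality
$$
\|\langle\xi\rangle^r(f*g)\|_{L^2}\le C\|\langle\xi\rangle^rf\|_{L^2}\|\langle\xi\rangle^rg\|_{L^2}.
$$
It follows from $\langle\xi\rangle^r\le C(\langle\xi'\rangle^r+\langle\xi-\xi'\rangle^r)$, Young's inequality, and $\|f\|_{L^1}\le C\|\langle\xi\rangle^rf\|_{L^2}$.

Put $Z^{\rm lin}(t)=S(t,0)Z_{in}$. Since $w(0,\xi)\le C\langle\xi\rangle^{1/2}$, Lemmas 1 and 2 give
$$
\|Z^{\rm lin}\|_X\le C_0\delta,\qquad \|B(Y,Z)\|_X\le C_1\nu^{-1/2}\|Y\|_X\|Z\|_X .
$$
Take $\epsilon_0=1/(8C_0C_1)$. Then $Z\mapsto Z^{\rm lin}+B(Z,Z)$ maps the closed ball of radius $2C_0\delta$ in $X$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point solves (7) for all $t\geq 0$, and
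$$
\big\|\langle\xi\rangle^{s+1/2}Z^*\big\|_{L^2}\le2C_0\delta.\tag{12}
$$

The corresponding solution $(u,\vartheta)$ of (1) is real, because every Picard iterate is. From $\langle\xi\rangle\le(1+t)(1+p)$ we get
$$
\langle\xi\rangle^{s+1}|Z(t,\xi)|\le(1+t)^{1/2}\langle\xi\rangle^{r}Z^*(\xi).
$$
Dominated convergence then shows that $(u,\vartheta)\in C([0,\infty);H^{s+1})$.

Uniqueness in this class is standard. Let $(v,\phi)$ be the difference of $(u,\vartheta)$ and another solution, and put $D=\|v\|_{L^2}^2+\gamma^2\|\phi\|_{L^2}^2$. Integration by parts in the coordinates $(x-ty,y)$ gives
$$
\dot D\le C\big(1+\nu^{-1}\|(u,\vartheta)\|_{L^\infty}^2\big)D,
$$
so $D\equiv0$.

### 2.5. The estimates (2)–(4)

Each estimate follows from (6), (12) and Plancherel's theorem.

If $k=0$, then $p=|\eta|$ and $w\ge\langle\eta\rangle^{1/2}$. Hence $\langle\eta\rangle^{s+1}|Z|\le\langle\eta\rangle^{s+1/2}Z^*$, which gives (3).

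If $k\ne0$, put $M=e^{-\nu^{1/3}t}Z^*$, so that $p^{1/2}|Z|\le M$. Then
$$
|k|^{1/2}\big(p^{-1/2}|\tilde\omega|+p^{1/2}|\tilde\vartheta|\big)\le C\langle\xi\rangle^{1/2}M,
$$
which gives (4).

For $k\neq0$ we also have
$$
p^{-1}\le|\kappa|=\langle t-\eta/k\rangle^{-1}\le C\langle\xi\rangle\langle t\rangle^{-1},\qquad p\le C\langle\xi\rangle\langle t\rangle .
$$
Consequently
$$
\begin{aligned}
|\tilde u_1|+|\tilde\vartheta|&\le Cp^{-1/2}M\le C\langle t\rangle^{-1/2}\langle\xi\rangle^{1/2}M,\\
|\tilde u_2|&\le|\kappa|\,p^{-1/2}M\le C\langle t\rangle^{-3/2}\langle\xi\rangle^{3/2}M,\\
|\tilde\omega|&\le p^{1/2}M\le C\langle t\rangle^{1/2}\langle\xi\rangle^{1/2}M .
\end{aligned}
$$
Since $s+\frac12\ge\frac32$ and the shear preserves $L^2$ norms, this gives (2). The theorem is proved. ∎

## 3. Unequal viscosity and diffusivity

This section is not needed for the theorem of [ZZ], which is stated for equal coefficients.

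**Proposition.** *In (1), replace $\nu$ by $\nu_1>0$ in the equation for $u$ and by $\nu_2>0$ in the equation for $\vartheta$. Suppose $\Lambda^{-1}\le\nu_1/\nu_2\le\Lambda$. Then the theorem holds with $\nu=\frac12\min(\nu_1,\nu_2)$, and with constants that also depend on $\Lambda$.*

*Proof.* The existence proof and the estimates used the linear equation only through (11), and the uniqueness proof is unchanged. So it suffices to prove (11).

Let $Z$ solve the new linear equation, let $E=p|Z|^2$, and define $Q$ as before. We must show that $E(t)\le CG(t,\tau)^4E(\tau)$. Add the dissipative terms to (10) and use $2\nu\le\nu_j\le2\Lambda\nu$. This gives
$$
\dot E\le(|\kappa|-4\nu p^2)E,\qquad \dot Q\le C(\kappa^2+\nu p^2)Q .
$$
Since $p$ is convex in time, $J=\{t:\nu p(t)^3<|k|\}$ is an interval, possibly empty.

Outside $J$ we have $|\kappa|\le\nu p^2$. By the first inequality, $t\mapsto E(t)G(t,\tau)^{-4}$ is nonincreasing before $J$ and after $J$.

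On $J$ we have $|\eta-kt|\le p<L:=(|k|/\nu)^{1/3}$. If $J$ is nonempty, it follows that $|J|\le2L/|k|$ and
$$
\int_J\nu p^2\,dt\le\frac{2\nu L^3}{|k|}=2.
$$
By the second inequality, (5), and the equivalence of $Q$ and $E$, the quantity $EG^{-4}$ grows by at most a constant factor on any subinterval of $J$. This proves (11). ∎
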